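# Polynormality and maximal orders for quantum nilpotent algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every ideal in the enveloping algebra of a nilpotent Lie algebra has a centralizing sequence of generators. We settle the corresponding problem for quantum nilpotent algebras: over any field, every ideal of such an algebra has a normalizing sequence of generators. We also prove that all factors by torus-invariant prime ideals are Cohen–Macaulay maximal orders. Both proofs extend to higher codimension the recursion by which Goodearl and Yakimov construct prime elements in chains of subalgebras. As applications, all quantum nilpotent algebras satisfy the strong Dixmier–Moeglin equivalence, and all ideals of the quantized function algebras of simple groups are polynormal. For Poisson nilpotent algebras, all irreducible torus-invariant Poisson subvarieties are normal and Cohen–Macaulay.

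---

Much of the ideal theory of nilpotent enveloping algebras rests on McConnell's theorem that each ideal is generated by a sequence of elements, each central modulo its predecessors [20]. For quantum algebras, central elements have to be replaced by normal ones. An ideal with such a generating sequence is called *polynormal*.

Whether McConnell's theorem has a counterpart for quantum nilpotent algebras has been studied family by family. Caldero treated $U_q(\mathfrak n^+)$ [3]. Yakimov proved the Goodearl–Lenagan conjecture for quantum matrices, showing more generally that the torus-invariant primes of quantum Schubert cell algebras are polynormal [25]. For the whole class, the strongest result known to us is normal separation, due to Goodearl and Launois [6]. It provides one normal element between two comparable primes, but no generators.

A second problem concerns the factors by torus-invariant primes. In Lie-theoretic examples they quantize open pieces of Richardson varieties, so they should be normal and Cohen–Macaulay. The noncommutative form of normality is the maximal order property. Lenagan and Rigal established it for quantum determinantal rings, their generalizations, and quantum Schubert varieties in Grassmannians [16–18]. Rigal and Zadunaisky treated further Schubert and Richardson varieties by toric degeneration [23, 24]. These methods use straightening laws or canonical bases, which a general quantum nilpotent algebra does not come with.

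We solve both problems for all quantum nilpotent algebras. The idea comes from the work of Goodearl and Yakimov on cluster structures [9]. They follow homogeneous prime elements up the chain $R_1\subset\dots\subset R_N$ and find that each new one is linear in the new variable, with an earlier prime element as its leading coefficient:
$$y_k=y_{p(k)}x_k-c_k. \tag{1}$$
Unique factorization is lost in factor rings, but we show that (1) survives in two forms. An invariant prime of any height acquires only linear generators at each step, and their leading coefficients form an earlier invariant prime. Also, the twisted commutator that turns $y_{p(k)}$ into $y_k$ produces normal elements in every graded ideal factor.

We use Cauchon's deletion of derivations [4], as did the constructions of normal elements in [15, 6]. Our homological step has a commutative model in geometric vertex decomposition and liaison [13, 12].

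## 1. Homogeneous prime ideals of quantum nilpotent algebras

### 1.1. Definitions and known results

Fix a field $\mathbb K$.

**Definition 1.** A *quantum nilpotent algebra*, or CGL extension, is an iterated skew polynomial algebra
$$R=\mathbb K[x_1][x_2;\sigma_2,\delta_2]\cdots[x_N;\sigma_N,\delta_N]$$
with a rational action of a torus $\mathcal H$ by automorphisms, such that:

(a) each $x_k$ is an $\mathcal H$-eigenvector;

(b) each $\delta_k$ is locally nilpotent;

(c) each $\sigma_k$ is the action of some $h_k\in\mathcal H$ whose eigenvalue $\lambda_k$ on $x_k$ is not a root of unity.

The words *graded* and *homogeneous* refer to the grading by the character lattice of $\mathcal H$. An *$\mathcal H$-prime* is a graded prime ideal. For gradings by a lattice, primeness of a graded ideal can be tested on graded ideals, and primes minimal over a graded ideal are graded.

A noetherian domain $A$ is a *maximal order* if there is no ring $A\subsetneq A'\subseteq\operatorname{Fract}A$ with $aA'b\subseteq A$ for some nonzero $a,b\in A$. We use the following results.

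**(F1)** $R$ is a noetherian domain. It has finitely many $\mathcal H$-primes, and they are completely prime [8, 2].

**(F2)** $R$ is catenary and $\operatorname{GKdim}R=N$. Every nonzero finitely generated module $M$ satisfies $j(M)+\operatorname{GKdim}M=N$, where $j(M)=\min\{i\mid\operatorname{Ext}^i_R(M,R)\ne0\}$ [6].

**(F3)** A noetherian domain $A$ is a maximal order if and only if, for every nonzero ideal $J$ and every $z\in\operatorname{Fract}A$, each of $zJ\subseteq J$ and $Jz\subseteq J$ implies $z\in A$ [21, §5.1]. In that case $A[x;\sigma,\delta]$ and $A[x^{\pm1};\sigma]$ are maximal orders for every automorphism $\sigma$ and $\sigma$-derivation $\delta$ [19, V.2.5, IV.2.1].

Our inductions are on $N$ and start from $R=\mathbb K$. We write
$$R=R'[x;\sigma,\delta],\qquad h=h_N,\qquad \lambda=\lambda_N .$$
The map $\delta$ is homogeneous of the same degree as $x$, so $\sigma\delta=\lambda\delta\sigma$.

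For an $\mathcal H$-prime $P$ of $R$, put $P_0=P\cap R'$. This is an $\mathcal H$-prime of $R'$, and it is $\delta$-stable because $\delta(a)=xa-\sigma(a)x$. Hence $P_0R$ is an $\mathcal H$-prime of $R$, with factor ring $(R'/P_0)[x;\sigma,\delta]$.

### 1.2. Levels

Cauchon [4] proved that the powers of $x$ form an Ore set in $R$, and that
$$\theta(x)=x,\qquad \theta(a)=\sum_{n\ge0}\frac{\delta^n\sigma^{-n}(a)}{(1-\lambda)\cdots(1-\lambda^n)}\,x^{-n}\quad(a\in R')$$
defines a graded isomorphism from $R'[x^{\pm1};\sigma]$ onto $\widehat R=R[x^{-1}]$. This gives a second grading
$$\widehat R=\bigoplus_{j\in\mathbb Z}\theta(R')x^j,$$
and we call $j$ the *level*. An element of $R$ with leading term $ax^n$ has top level component $\theta(a)x^n$.

**Lemma 2.** (a) *The level components of a homogeneous element are eigenvectors for conjugation by $x$. Every graded ideal of $\widehat R$ is graded by level.*

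(b) *Taking the ideal of leading coefficients is a poset isomorphism $P\mapsto Q$ from the $\mathcal H$-primes of $R$ not containing $x$ to the $\mathcal H$-primes of $R'$. Moreover,*
$$(R/P)[x^{-1}]\cong(R'/Q)[x^{\pm1};\sigma].$$

(c) *Let $A$ be a factor of $R'$ by a $\delta$-stable $\mathcal H$-prime. Let $a\in A$ be nonzero and homogeneous, with $\sigma(a)=\mu a$, and let $d=d(a)$ be maximal with $\delta^d(a)\ne0$. The lowest component of $a$ in $A[x;\sigma,\delta][x^{-1}]$ has level $-d$. It equals $\kappa\,\delta^d(a)x^{-d}$, where $\kappa\in\mathbb K^*$ depends only on $d$ and $\mu$.*

*Proof.* (a) If $r$ has $h$-eigenvalue $\nu$, its component $r_j$ of level $j$ satisfies $xr_jx^{-1}=\nu\lambda^{-j}r_j$. These scalars are distinct.

(b) By (a), the graded ideals of $\widehat R$ are the ideals $\bigoplus_j\theta(Q)x^j$ with $Q$ a graded ideal of $R'$. Localization therefore gives the bijection and the isomorphism. Taking top components shows that leading coefficients of elements of $P$ lie in $Q$. Conversely, if $0\neq a\in Q$, then for large $n$ the element $\theta(a)x^n$ lies in $P$ and has leading coefficient $a$.

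(c) Write $a=\sum_{n\ge0}a_n$ with $a_n$ of level $-n$, so that $xa_n=\mu\lambda^na_nx$. Iterating $\delta(b)=xb-\sigma(b)x$ gives
$$\delta^k(a)=\mu^k\sum_{n\ge0}\ \prod_{i=0}^{k-1}(\lambda^n-\lambda^i)\,a_nx^k .$$
The product is nonzero exactly when $n\ge k$. ∎

### 1.3. The recursion in arbitrary height

Let $P$ be an $\mathcal H$-prime of $R$, and set
$$A=R'/P_0,\qquad B=A[x;\sigma,\delta],\qquad \bar P=P/P_0R,\qquad E=\operatorname{Fract}A .$$
There are three cases.

- **Case I.** $\bar P=0$, so $R/P=B$.
- **Case II.** $x\in P$. Then $\delta(A)\subseteq\bar P\cap A=0$, so $\bar P=xB$ and $R/P=A$.
- **Case III.** $\bar P\ne0$ and $x\notin P$. Let $Q$ be as in Lemma 2(b). Then $\bar Q=Q/P_0$ is the ideal of leading coefficients of $\bar P$.

Part (a) of the next proposition goes back to Goodearl and Letzter [8]. Part (b) is our extension of (1).

**Proposition 3.** *Assume Case III.*

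(a) *There is a nonzero $f\in E$ with $\sigma(f)=\lambda f$ and $\delta(z)=fz-\sigma(z)f$ for all $z\in E$. The substitution $x\mapsto f$ identifies $R/P$ with the subring $\sum_{i\ge0}Af^i$ of $E$.*

(b) *If $A$ is a maximal order, then $\bar Qf\subseteq A$, and $\bar P$ is generated as a right ideal by the elements*
$$ax-af,\qquad a\in\bar Q .$$
*Furthermore, $\bar P\cong\bar Q\otimes_{R'}R$ as right $R$-modules.*

*Proof.* (a) The ideal $\bar P$ localizes to a nonzero completely prime ideal $\tilde P$ of $E[x;\sigma,\delta]$. Let $p=x^n+a_1x^{n-1}+\cdots$ be its monic element of least degree. Minimality gives $h\cdot p=\lambda^np$ and $pz=\sigma^n(z)p$ for $z\in E$. Comparing coefficients of $x^{n-1}$ in these identities shows that
$$f=-a_1/(1+\lambda+\dots+\lambda^{n-1})$$
satisfies the two stated equations.

Put $t=x-f$, so that $E[x;\sigma,\delta]=E[t;\sigma]$. Write $p=\sum_i b_it^{n-i}$, where $\sigma(b_i)=\lambda^ib_i$. Then
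$$tp-pt=\Big(\sum_{i\ge1}(\lambda^i-1)b_it^{n-i}\Big)t\in\tilde P .$$
If $t\notin\tilde P$, the sum in parentheses lies in $\tilde P$ and so vanishes. Then $p=t^n$, contrary to complete primeness. Thus $\tilde P$ is generated by $t$, and $B/\bar P$ embeds in $E$ as claimed. Since $x\notin P$, we have $f\neq0$.

(b) Put $M_n=\sum_{i=0}^nAf^i=\sum_{i=0}^nf^iA$. The left ideal $\bar Q$ is finitely generated, so $\bar Qf^{n+1}\subseteq M_n$ for some $n$. Hence $\bar Qf$ lies in the ring
$$A'=\{z\in E\mid zM_n\subseteq M_n\}.$$
We have $A\subseteq A'\subseteq M_n$, and $M_nu\subseteq A$ for some nonzero $u\in A$. Maximality gives $A'=A$, so $\bar Qf\subseteq A$.

It follows that $\bar Qt\subseteq\bar P$. A nonzero element of $\bar P$ has leading term $ax^k$ with $a\in\bar Q$ and $k\ge1$, and subtracting $atx^{k-1}$ lowers its degree. Therefore $\bar P=\bar QtB=t\bar QB$. Left multiplication by $t$ identifies $\bar QB\cong\bar Q\otimes_{R'}R$ with $\bar P$. ∎

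**Example 4.** Let $R$ be the algebra of $2\times3$ quantum matrices, with $x=t_{23}$, and let $P$ be generated by the $2\times2$ quantum minors. Then $P_0$ is generated by $t_{11}t_{22}-qt_{12}t_{21}$, and $Q=(t_{11},t_{12})$. The linear generators are the other two minors $t_{1j}x-qt_{13}t_{2j}$, $j=1,2$. The nonprincipal ideal $\bar Q$ takes the place of $y_{p(k)}$ in (1).

## 2. Polynormality of quantum nilpotent algebras

An element $m$ of an $R$-bimodule is *normal* if $Rm=mR$. A sequence in $R$ is *polynormal* if each term is normal modulo the ideal generated by the earlier terms.

**Theorem 5.** *Every ideal of a quantum nilpotent algebra is generated by a polynormal sequence. For a graded ideal, the terms can be chosen homogeneous.*

### 2.1. Graded ideals

Since $R$ is noetherian, the second assertion follows from the next proposition.

**Proposition 6.** *If $J\subsetneq I$ are graded ideals of $R$, then $M=I/J$ contains a nonzero homogeneous normal element.*

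*Proof.* **Step 1: reduction to a torsionfree bimodule.** Replace $M$ by a nonzero graded sub-bimodule with maximal left annihilator $P$. Inside it, pass to one with maximal right annihilator $P^*$. Then $P$ and $P^*$ are $\mathcal H$-primes.

The left torsion submodule of $M$ over $R/P$ is an $\mathcal H$-stable sub-bimodule. It is finitely generated on the right, so a nonzero element of $R/P$ kills it. By maximality it is zero. Likewise, $M$ is torsionfree over $R/P^*$ on the right. Put $A=R'/P_0$ and $A^*=R'/P_0^*$.

**Step 2: elements normal over $R'$.** Let $n$ be the least $x$-degree of an element of $I\setminus J$. The elements of $I$ of degree at most $n$ map onto a nonzero $R'$-sub-bimodule of $M$. Taking the coefficient of $x^n$ identifies it with a factor of two graded ideals of $R'$, with the right action twisted by $\sigma^n$.

By induction, $M$ contains a nonzero homogeneous $m$ with $R'm=mR'$. Call such elements *admissible*. By torsionfreeness, each admissible $m$ determines a graded isomorphism $\varphi:A^*\to A$ with
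$$ma=\varphi(a)m\qquad(a\in A^*). \tag{2}$$
Being graded, $\varphi$ commutes with $\sigma$.

The kernel of $M\to\widehat M=I\widehat R/J\widehat R$ is both the left and the right $x$-torsion of $M$. If it is nonzero, then $x\in P\cap P^*$, and every admissible element is normal. So assume that $M\subseteq\widehat M$. The bimodule $\widehat M$ is graded by level, and it is torsionfree over $A$ on the left and over $A^*$ on the right.

Choose an admissible $m$ with as few nonzero level components as possible, and let $w$ be the lowest one. By Lemma 2(a), $wx=cxw$ for some $c\in\mathbb K^*$.

**Step 3: the identity $\varphi\delta=c\,\delta\varphi$.** Let $a\in A^*$ be nonzero and homogeneous. Compare lowest components in (2), using Lemma 2(c). By torsionfreeness, the products of lowest components are nonzero. Hence $d(\varphi(a))=d(a)=:d$ and
$$w\,\delta^d(a)x^{-d}=\delta^d(\varphi(a))x^{-d}w. \tag{3}$$
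The case $d=0$ shows that $wb=\varphi(b)w$ for all $b\in\ker\delta$. For $d=1$, the left side of (3) therefore equals $c^{-1}\varphi(\delta(a))x^{-1}w$. Thus the map
$$\partial=\varphi\delta-c\,\delta\varphi$$
vanishes on homogeneous elements with $d\le1$. It also satisfies $\partial(ab)=\varphi\sigma(a)\partial(b)+\partial(a)\varphi(b)$.

Now let $d=d(a)\ge2$ and argue by induction on $d$. The element $s=\delta^{d-1}(a)$ has $d(s)=1$, and $d(s^d)=d$ by Lemma 2(c). The graded domain $\ker\delta\subseteq A^*$ has finite Gelfand–Kirillov dimension, so it is an Ore domain. Choose nonzero homogeneous $b,b'\in\ker\delta$ with
$$\sigma^d(b)\,\delta^d(a)=\sigma^d(b')\,\delta^d(s^d).$$
Then $ba-b's^d$ is homogeneous and killed by $\delta^d$, hence also by $\partial$. Since $\partial$ kills $b$, $b'$ and $s$, we get $\varphi\sigma(b)\partial(a)=0$. So $\partial=0$.

**Step 4: the twisted commutator.** Put $m'=mx-cxm$. For $a\in A^*$,
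$$m'a=\varphi\sigma(a)m'+\partial(a)m=\varphi\sigma(a)m'.$$
Thus $m'$ is zero or admissible. Each level component of $m$ contributes one level component to $m'$, and $w$ contributes zero. By the choice of $m$, we have $m'=0$. Together with (2), the relation $mx=cxm$ gives $Rm=mR$. ∎

**Example 7.** In $2\times2$ quantum matrices, $t_{11}$ is admissible, and its twisted commutator is
$$t_{11}t_{22}-q^2t_{22}t_{11}=(1-q^2)(t_{11}t_{22}-qt_{12}t_{21}).$$
This is the step from $y_1$ to $y_4$ in (1).

### 2.2. Arbitrary ideals

The following criterion completes the proof of Theorem 5. Its last step uses the minimal support argument familiar from the passage from graded to ordinary normal separation [5].

**Proposition 8.** *Let $S$ be a noetherian $\mathbb Z^r$-graded ring in which every graded prime is generated by a polynormal sequence of homogeneous elements. Then every ideal of $S$ is polynormal.*

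*Proof.* Call a bimodule *rich* if each of its nonzero subquotients contains a nonzero normal element. Richness passes to subquotients and extensions. It suffices to show that $S$ is rich. The hypothesis passes to graded factor rings, so by noetherian induction we may assume that all proper graded factor rings are rich.

Let $U$ be the set of nonzero homogeneous normal elements of $S$, and let $u\in U$. The bimodule $u^iS/u^{i+1}S$ is generated by a normal element whose left annihilator is a graded ideal containing $u$. It is therefore a proper graded factor ring of $S$, with the right action twisted by a ring isomorphism. The twist changes neither the sub-bimodules nor the normal elements of subquotients. Hence $S/u^nS$ is rich for all $n$.

Let $J\subsetneq I$ be arbitrary ideals and $M=I/J$. The elements of $S/J$ killed on the right by a power of $u$ form an ideal $T_u$. For large $n$ we have $T_uu^n=0$, and so $T_u\cap(S/J)u^n=0$. If $M\cap T_u\ne0$, this sub-bimodule embeds in $S/(J+Su^n)$ and contains a nonzero normal element.

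We may thus assume that every $u\in U$ acts injectively on $M$ from the right. In particular, $U$ is multiplicatively closed. A graded ideal maximal among those disjoint from $U$ is prime. It must be zero, since otherwise the first nonzero term of its polynormal sequence would lie in $U$. Hence $S$ is prime, $D=S[U^{-1}]$ has no proper nonzero graded ideals, and $M$ embeds in the ideal factor $ID/JD$.

Choose $z\in ID\setminus JD$ with the fewest homogeneous components, and let $z_0$ be one of them. Write $1=\sum a_iz_0b_i$, with $a_i,b_i$ homogeneous and $\deg a_i+\deg b_i=-\deg z_0$. The element $z'=\sum a_izb_i$ has degree zero component $1$, and its support lies in that of $z$ shifted by $-\deg z_0$.

The element $z-z_0z'$ has fewer components than $z$, so it lies in $JD$. Thus $z'\notin JD$. For homogeneous $a$, the commutator $az'-z'a$ also has fewer components than $z$. So $z'$ is central modulo $JD$. If $u\in U$ is chosen with $z'u\in I$, then $z'u+J$ is a nonzero normal element of $M$. ∎

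## 3. Prime factors of quantum nilpotent algebras

**Theorem 9.** *Let $P$ be an $\mathcal H$-prime of a quantum nilpotent algebra $R$.*

(i) *$R/P$ is a maximal order.*

(ii) *$R/P$ is Cohen–Macaulay. More precisely, on either side its projective dimension over $R$ is $\operatorname{ht}P$, and $\operatorname{Ext}^i_R(R/P,R)=0$ for $i\ne\operatorname{ht}P$.*

We keep the notation of §1.3 and assume the theorem for $R'$.

### 3.1. The maximal order property

*Proof of Theorem 9(i).* Case I follows from (F3), and Case II is immediate. In Case III, write $C=R/P=\bigcup_nM_n\subseteq E$, where $M_n=\sum_{i=0}^nAf^i$. By Lemma 2(b), induction and (F3), the localization
$$C[f^{-1}]\cong(R'/Q)[x^{\pm1};\sigma]$$
is a maximal order.

Let $L$ be the set of elements of $E$ killed by a power of $\delta$. Since $\sigma\delta=\lambda\delta\sigma$, the Leibniz rule shows that $L$ is a ring. It contains $A$. It also contains $f^{-1}$, because $\delta(f^{-1})=1-\lambda^{-1}$. We claim that
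$$L\cap C=A. \tag{4}$$
For $n\ge1$ and $a\in A$, Proposition 3(b) and the definition of $\bar Q$ show that $af^n\in M_{n-1}$ if and only if $a\in\bar Q$. Moreover,
$$\delta(af^n)=(1-\lambda^n)\sigma(a)f^{n+1}+\delta(a)f^n. \tag{5}$$
So $\delta$ maps $M_n\setminus M_{n-1}$ into $M_{n+1}\setminus M_n$ for every $n\ge1$. This proves (4).

Let $J$ be a nonzero ideal of $C$, and put $O=\{z\in E\mid zJ\subseteq J\}$. This ring contains $C$ and stabilizes the ideal $JC[f^{-1}]$ of $C[f^{-1}]$. Hence $O\subseteq C[f^{-1}]$.

Since $C\subseteq\operatorname{Fract}A$, there is a nonzero $u\in J\cap A$. By (4), $(O\cap L)u\subseteq A$. The maximality of $A$ now gives $O\cap L=A$.

Suppose $O\ne C$. Since $O\subseteq C[f^{-1}]$, there is $z\in O\setminus C$ with $zf\in C$. Write $zf=a+bf$ with $a\in A$ and $b\in C$. Then
$$z-b=af^{-1}\in O\cap L=A,$$
so $z\in C$, a contradiction. The same argument, with $C=A+fC$, applies to $\{z\in E\mid Jz\subseteq J\}$. By (F3), $C$ is a maximal order. ∎

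### 3.2. The Cohen–Macaulay property

*Proof of Theorem 9(ii).* The opposite of $R$ is again a quantum nilpotent algebra, so it suffices to treat right modules. Let $g(P)$ be the greatest length of a chain of $\mathcal H$-primes ending at $P$. We prove by induction that
$$\operatorname{pd}_R(R/P)\le g(P). \tag{6}$$

Since $R$ is free over $R'$, we have $\operatorname{pd}_RB\le g(P_0)$. Lemma 2(b) matches $P_0R$ with $P_0$, so $g(P_0)\le g(P_0R)$. This settles Case I. It also shows that $g(P_0)\le g(P)-1$ in the other cases. By the exact sequence
$$0\to\bar P\to B\to R/P\to0,$$
it remains to show that $\operatorname{pd}_R\bar P\le g(P)-1$.

In Case II, this holds because $\bar P\cong B$. In Case III, Lemma 2(b) gives $g(Q)\le g(P)$. Proposition 3(b) and the sequence $0\to\bar Q\to A\to R'/Q\to0$ then give
$$\operatorname{pd}_R\bar P\le\operatorname{pd}_{R'}\bar Q\le\max\{g(P_0),\,g(Q)-1\}\le g(P)-1.$$
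This proves (6). Finally, by (F2),
$$g(P)\le\operatorname{ht}P\le N-\operatorname{GKdim}R/P=j(R/P)\le\operatorname{pd}_R(R/P).$$
So all these numbers are equal. ∎

**Example 10.** The invariance of $P$ is needed. Let $R=\mathbb K[a,b][x;\sigma]$, where $\sigma(a)=q^2a$, $\sigma(b)=q^3b$ and $q$ is not a root of unity. The factor by $b^2-a^3$ is the domain $\mathbb K[z^2,z^3][x;\sigma]$. It is not a maximal order, because $z^2$ multiplies $\mathbb K[z][x;\sigma]$ into it.

## 4. Applications to quantum groups and prime spectra

### 4.1. Quantized function algebras

Theorems 5 and 9 apply directly to quantum matrices, quantum Schubert cell algebras, their cocycle twists, and generic quantized Weyl algebras. Proposition 8 also reaches the quantized function algebra $R_q[G]$ of a simply connected simple group. For $SL_3$, Goodearl and Lenagan obtained polynormality of the primitive ideals by finding explicit generators [7].

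**Theorem 11.** *If $q\in\mathbb K^*$ is not a root of unity, then every ideal of $R_q[G]$ is polynormal.*

*Proof.* We use the following results of Joseph [11], in the generality of [26, §2]. The algebra $R_q[G]$ is noetherian and graded by two copies of the weight lattice. Each graded prime is generated by matrix coefficients $c_{\xi,v}$ of two kinds:

- $v$ is a highest weight vector of a simple module $V$, and $\xi$ runs over a $U_q^+$-stable graded subspace of $V^*$, the annihilator of a Demazure module;
- $v$ is a lowest weight vector, and the same holds with $U_q^-$.

By the $R$-matrix relations, such a homogeneous $c_{\xi,v}$ is normal modulo the elements $c_{u\xi,v}$, where $u$ runs over the augmentation ideal of $U_q^+$, respectively $U_q^-$.

Finitely many of these subspaces suffice to generate the prime. Ordering their weight bases by height gives a homogeneous polynormal sequence. Now apply Proposition 8. ∎

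### 4.2. The strong Dixmier–Moeglin equivalence

Bell, Launois and Nolan [1] attach three numbers to a prime $P$ of a noetherian algebra $R$:

- the *rational degree*, $\operatorname{trdeg}_{\mathbb K}Z(\operatorname{Fract}R/P)$;
- the *primitive degree*, the least height of a primitive ideal of $R/P$;
- the *local closure degree*, the least $d\geq 0$ for which the primes of $R/P$ of height greater than $d$ have nonzero intersection.

The *strong Dixmier–Moeglin equivalence* says that they agree for every $P$. It was proved for quantum Schubert cell algebras in [1], and recently for $R_q[G]$ in [22].

**Theorem 12.** *Every quantum nilpotent algebra satisfies the strong Dixmier–Moeglin equivalence.*

We recall the stratification of $\operatorname{Spec}R$ from [8] and [2, Part II]. For an $\mathcal H$-prime $J$, let $D_J$ be the localization of $R/J$ at its nonzero homogeneous elements. Its center $Z_J$ is a Laurent polynomial algebra over $\mathbb K$. The nonzero homogeneous components of $Z_J$ are one-dimensional, and their degrees form a lattice $\Lambda_J$, whose rank we denote by $r(J)$.

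The *stratum* of $J$ consists of the primes whose largest graded subideal is $J$. Extension and contraction identify it homeomorphically with $\operatorname{Spec}D_J$ and with $\operatorname{Spec}Z_J$. The primitive ideals of $R$ are the maximal members of the strata.

**Lemma 13.** *If $J\subseteq J'$ are $\mathcal H$-primes, then $\operatorname{ht}J+r(J)\le\operatorname{ht}J'+r(J')$.*

*Proof.* Assume $J\ne J'$. By Theorem 9, $C=R/J$ is a maximal order. Its reflexive fractional ideals therefore form a free abelian group on the reflexive primes, which have height one [19; 21, §5.1].

By Proposition 6, there is a nonzero homogeneous normal element $u\in J'/J$. A product of the reflexive prime factors of $uC$ lies in $uC$, so one of them, say $\mathfrak q=J_1/J$, lies in $J'/J$. It is minimal over $uC$, hence graded. By iteration, it suffices to prove that $r(J_1)\ge r(J)-1$.

For a nonzero homogeneous $z\in Z_J$, let $v(\deg z)$ be the exponent of $\mathfrak q$ in $zC$. This defines a homomorphism $v:\Lambda_J\to\mathbb Z$. Suppose $v(\deg z)=0$. Then neither of the graded ideals $I=C\cap z^{-1}C$ and $zI$ lies in $\mathfrak q$. From $z(I\cap\mathfrak q)I\subseteq\mathfrak q$ we get $z(I\cap\mathfrak q)\subseteq\mathfrak q$.

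Multiplication by $z$ thus induces a nonzero homogeneous bimodule map from a nonzero ideal of $C/\mathfrak q$ to $C/\mathfrak q$. Such a map is multiplication by an element of $Z_{J_1}$, which here has degree $\deg z$. Hence $\ker v\subseteq\Lambda_{J_1}$. ∎

*Proof of Theorem 12.* Let $P$ lie in the stratum of $J$ and correspond to $\mathfrak p\subset Z_J$. Put $d=\dim Z_J/\mathfrak p$ and $F=\operatorname{Fract}(Z_J/\mathfrak p)$. We show that all three degrees equal $d$.

The ring $D_J\otimes_{Z_J}F$ is a simple localization of $R/P$, so its center is that of $\operatorname{Fract}R/P$. It is the direct sum of the spaces $(D_J)_\beta\otimes_{\mathbb K}F$, where $\beta$ runs over coset representatives modulo $\Lambda_J$. Commutation with a homogeneous element of $D_J$ acts on the first tensor factor and sends distinct summands to distinct summands. The center is therefore $F$, and the rational degree is $d$.

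Every prime between $J$ and $P$ lies in the stratum of $J$. So catenarity gives $\operatorname{ht}P=\operatorname{ht}J+r(J)-d$. If $P'\supseteq P$ is primitive and lies in the stratum of $J'$, then by Lemma 13
$$\operatorname{ht}(P'/P)=d+\big(\operatorname{ht}J'+r(J')\big)-\big(\operatorname{ht}J+r(J)\big)\ge d,$$
with equality when $J'=J$. The primitive degree is thus $d$.

A prime of height greater than $d$ over $P$ lies outside the stratum of $J$. It therefore contains the intersection of the finitely many $\mathcal H$-primes strictly containing $J$, and this intersection is not contained in $P$. On the other hand, the maximal members of the stratum that contain $P$ have height $d$ over $P$. Their intersection is $P$, because $Z_J$ is a Jacobson ring. So the local closure degree is $d$. ∎

## 5. Poisson nilpotent algebras

Let $\operatorname{char}\mathbb K=0$. We consider the nilpotent semi-quadratic Poisson algebras of [9]. Such an algebra is a polynomial Poisson algebra $R=\mathbb K[x_1,\dots,x_N]$ on which a torus $\mathcal H$ acts rationally by Poisson automorphisms, with eigenvectors $x_k$, and
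$$\{x_k,a\}=\partial_k(a)x_k+\delta_k(a)\qquad(a\in R_{k-1}=\mathbb K[x_1,\dots,x_{k-1}]).$$
Here $\delta_k$ is a locally nilpotent derivation of $R_{k-1}$, and $\partial_k\in\operatorname{Lie}\mathcal H$ has nonzero eigenvalue $\lambda_k$ on $x_k$.

**Theorem 14.** *For every $\mathcal H$-stable Poisson prime ideal $P$ of such an algebra, $R/P$ is normal and Cohen–Macaulay.*

*Proof.* Use the notation of §1.3, with $\sigma=\mathrm{id}$ and $\partial=\partial_N$, and read "$\mathcal H$-prime" as "graded Poisson prime ideal". We need replacements for Lemma 2(b), Proposition 3(a) and Eq. (5).

First, by [14], the formula $\theta(a)=\sum_n(-\lambda)^{-n}\delta^n(a)x^{-n}/n!$ defines a graded Poisson isomorphism onto $R[x^{-1}]$ from $R'[x^{\pm1}]$ with bracket $\{x,a\}=\partial(a)x$. The operator $x^{-1}\{x,-\}$ has distinct eigenvalues on the level components of a homogeneous element. Lemma 2(b) follows as before.

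Second, in Case III let $p=x^n+a_1x^{n-1}+\cdots$ generate $\bar PE[x]$. Then $\partial p=n\lambda p$ and $\{p,z\}=n\partial(z)p$ for $z\in E$. Comparing coefficients of $x^{n-1}$ shows that $f=-a_1/n$ satisfies
$$\partial f=\lambda f,\qquad \delta(z)=\{f,z\}-\partial(z)f.$$
With $t=x-f$, we have $\{t,z\}=\partial(z)t$ and $p=t^n+\sum_{i\ge2}b_it^{n-i}$. The element $\{t,p\}=\sum_{i\ge2}i\lambda b_it^{n-i+1}$ is divisible by $p$ and has smaller degree, so it vanishes. Thus $p=t^n$, and primeness gives $p=t$.

Third, $\delta(f)=-\lambda f^2$. Hence $\delta(f^{-1})=\lambda$, and (5) holds with $1-\lambda^n$ replaced by the nonzero scalar $-n\lambda$.

With these replacements, the proofs of Proposition 3(b), Theorem 9(i) and Eq. (6) apply unchanged. A commutative noetherian maximal order is normal. The bound $\operatorname{pd}_R(R/P)\le\operatorname{ht}P$ gives the Cohen–Macaulay property by the Auslander–Buchsbaum formula [10]. ∎
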